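\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\calD}{\mathscr D}
\newcommand{\calX}{\mathscr X}
\newcommand{\calY}{\mathscr Y}
\newcommand{\calE}{\mathscr E}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

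\begin{document}

\title[Real Regulators and Transcendence Degree]{Real Regulators and Transcendence Degree for Products of Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditionally the conjecture of Chen and Lewis on the real regulator $r_{k,1}$ for a product of $n$ very general elliptic curves, and we determine its image. The Hodge-$\calD$-conjecture fails for all $3\le k\le n-1$ as soon as the $j$-invariants generate a field of transcendence degree at least $4$. This bound is optimal: the Hodge-$\calD$-conjecture holds for certain products of four pairwise non-isogenous elliptic curves in transcendence degree $3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$, and let $\CH^k(X,m)$ denote Bloch's higher Chow groups \cite{Bl}. Our main concern is the case $m=1$. A \emph{precycle} is a finite sum $\xi=\sum (f_j,Z_j)$, where $Z_j\subset X$ is a subvariety of codimension $k-1$ and $f_j\in\CC(Z_j)^\times$. The group $\CH^k(X,1)$ consists of the precycles with $\DIV(\xi)=\sum\DIV(f_j)=0$, taken modulo tame symbols.

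For $m\ge1$ there is a regulator to Deligne cohomology,
$$
\cl_{k,m}:\CH^k_\QQ(X,m)\longrightarrow \frac{H^{2k-m-1}(X,\CC)}{F^k+H^{2k-m-1}(X,\QQ)},
$$
where we omit powers of $2\pi i$. For $m=1$, the $(k-1,k-1)$-component of its imaginary part is, up to a nonzero constant, the \emph{real regulator}
$$
r_{k,1}:\CH^k_\RR(X,1)\longrightarrow H^{k-1,k-1}(X,\RR),\qquad
\langle r_{k,1}(\xi),\omega\rangle=\sum_j\int_{Z_j}\log|f_j|\,\omega .
$$

Beilinson's Hodge-$\calD$-conjecture asks for $r_{k,1}$ to be onto, and this is still expected when $X$ is defined over $\overline\QQ$. Over $\CC$, Chen and Lewis proved it for general K3 surfaces, general Abelian surfaces and general products of two elliptic curves \cite{CL05}. Very general surfaces of degree at least $5$ in $\PP^3$ are counterexamples \cite{MS}.

Now let $X=E_1\times\dots\times E_n$ be a product of elliptic curves. For subsets $I,J$ of $\{1,\dots,n\}$, put $H_I=\bigotimes_{i\in I}H^1(E_i)$, and let $\eta_J$ be the product of the point classes of the $E_j$ with $j\in J$. Then
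\begin{equation}\label{kunneth}
H^{p}(X)=\bigoplus_{\substack{I\cap J=\emptyset\\ |I|+2|J|=p}}H_I\otimes\eta_J .
\end{equation}
We write $T_q(H^p(X))$ for the sum of the terms with $|I|\ge q$.

\begin{Conjecture}[Chen--Lewis {\cite[Conjecture 1.1]{CL22}}]\label{conj}
For very general $E_1,\dots,E_n$, the map $r_{k,1}$ is surjective for $k=2$ and is not surjective for $2n\ge 3k-1\ge8$. More precisely, for $3\le k\le 2r+1$,
\begin{equation}\label{trivial}
r_{k,1}(\CH^k_\RR(X,1))\subset T_{2r+2}(H^{2n-2k+2}(X))^\perp .
\end{equation}
\end{Conjecture}

The case $k=2$ comes from \cite{CL05}. The main theorem of \cite{CL22} derives \eqref{trivial} from an assumed K\"unneth decomposition for Chow groups of products of Kummer surfaces. For $(k,r,n)=(3,1,4)$, that assumption is deduced there from the Bloch--Beilinson conjecture.

We prove Conjecture \ref{conj} with no such assumption and for every $k$, and we replace ``very general'' by a numerical condition. Let $j_i$ be the $j$-invariant of $E_i$.

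\begin{Theorem}\label{main}
Let $X=E_1\times\dots\times E_n$ be any product of complex elliptic curves, and let $d$ be the transcendence degree of $\QQ(j_1,\dots,j_n)$ over $\QQ$.
\begin{enumerate}
\item If $r\ge1$ and $d\ge n-r+1$, then \eqref{trivial} holds for all $k$.
\item If $d=n$, then for all $k$
$$
r_{k,1}(\CH^k_\RR(X,1))=H^{k-1,k-1}(X,\RR)\cap T_4(H^{2n-2k+2}(X))^\perp .
$$
\item If $d\ge4$, then $r_{k,1}$ fails to be surjective exactly when $3\le k\le n-1$.
\end{enumerate}
\end{Theorem}

For example, on a very general product of four elliptic curves the image of $r_{3,1}$ has dimension $30$, while $H^{2,2}(X,\RR)$ has dimension $36$. Theorem \ref{main} also shows that the surjectivity for general products announced in the preprint \cite{pre} cannot hold for $3\le k\le n-1$.

Neither of the bounds on $d$ can be lowered. Note that the space $T_{2r+2}(H^{2n-2k+2}(X))$ is nonzero exactly when $r+2\le k\le n-r$. For $\lambda\ne0,1$, let $E(\lambda)$ be the elliptic curve $y^2+3xy+\lambda y=x^3$.

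\begin{Theorem}\label{sharp}
\begin{enumerate}
\item Whenever $r\ge1$ and $r+2\le k\le n-r$, there is a product $X$ with $d=n-r$ for which \eqref{trivial} is false.
\item Let $S\subset(\CC\setminus\{0,1\})^4$ be the hypersurface
$$
\lambda_1\lambda_2\lambda_3\lambda_4=(1-\lambda_1)(1-\lambda_2)(1-\lambda_3)(1-\lambda_4).
$$
On a dense open subset of $S$ in the analytic topology, $r_{k,1}$ is surjective on $E(\lambda_1)\times\dots\times E(\lambda_4)$ for all $k$. In particular, the Hodge-$\calD$-conjecture for $r_{k,1}$ holds for some products of four elliptic curves, any three of which have algebraically independent $j$-invariants.
\end{enumerate}
\end{Theorem}

Thus it is not enough in Conjecture \ref{conj} to ask that the curves be pairwise non-isogenous and without complex multiplication. We do not know whether $d=3$ already forces non-surjectivity when $n\ge5$.

The vanishing in Theorem \ref{main} is a special case of a statement about $\cl_{k,m}$ for all $m\ge1$. We call $E_i$ \emph{odd} if its isogeny class occurs an odd number of times in the list $E_1,\dots,E_n$.

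\begin{Theorem}\label{general}
Let $K\subset\CC$ be an algebraically closed subfield, and suppose that some $E_i$ with $j_i\notin K$ is odd. Let
\begin{itemize}
\item $d_K$ be the transcendence degree of $K(j_1,\dots,j_n)$ over $K$,
\item $a$ be the number of indices $i$ with $j_i\notin K$, and
\item $b$ be the number of isogeny classes of odd curves $E_i$ with $j_i\in K$.
\end{itemize}
If $m\ge1$, $2k=n+m+1$ and
\begin{equation}\label{ineq}
2d_K+b+m>a+3,
\end{equation}
then the component of $\cl_{k,m}$ in $H^1(E_1)\otimes\dots\otimes H^1(E_n)$ is zero.
\end{Theorem}

If the $j_i$ are algebraically independent, the only cases left out are $(n,m)=(2,1)$ and $(1,2)$, that is, $K_1$ of $E_1\times E_2$ and $K_2$ of $E_1$. At the other extreme, take $E_1,E_2,E_3$ pairwise non-isogenous and defined over $\overline\QQ$, and take $j_4$ transcendental. Then \eqref{ineq} holds for $K=\overline\QQ$, so the Hodge-$\calD$-conjecture for $r_{3,1}$ already fails in transcendence degree one.

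Chen and Lewis extend a higher Chow cycle across the bad fibers of a family, which is where their hypothesis enters. We study only the cohomological residues of the cycle at those fibers. It is a known principle that a higher normal function is determined by its singularities; see Golyshev--Kerr \cite[\S5]{GK}. Our task is to move $X$ along a curve on which no singularity can occur. For vanishing theorems for ordinary normal functions by infinitesimal methods, see Keast--Kerr \cite{KK}. Degenerations were used to prove surjectivity of real regulators in \cite{CL05} and by Sasaki \cite{Sas}. For Theorem \ref{sharp} we use monodromy instead, together with six explicit cycles.

Section \ref{secres} contains two criteria in terms of residues, one for vanishing and one for surjectivity. Theorems \ref{general}, \ref{main} and \ref{sharp}(1) are proved in section \ref{secell}, and Theorem \ref{sharp}(2) in section \ref{secgenus}.

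Varieties are complex, and cycles and cohomology have rational coefficients, unless we say otherwise.

\section{Residues of Higher Chow Cycles}\label{secres}

Let $f:\calX\to B$ be a smooth projective family over a smooth connected quasi-projective variety, and let $m\ge1$. Fix a direct summand $\VV$ of the variation of Hodge structure $R^{2k-m-1}f_*\QQ$, together with a projection onto it. We write $V_b$ for its fibers and $V$ for the fiber at a base point. For $\xi\in\CH^k_\QQ(\calX,m)$, let $\nu_\xi(b)$ be the $\VV$-component of $\cl_{k,m}(\xi_b)$. We use three standard facts about this higher normal function; see \cite{KL,Sa90,Sa96}, and the summary in \cite[\S5]{GK}.

\begin{enumerate}
\item[(N1)] On the universal cover of $B$, $\nu_\xi$ lifts to a holomorphic section of $V_\CC/F^k$. The monodromy of the lift is a cocycle $c_\xi:\pi_1(B)\to V$. Its class $[\xi]\in H^1(B,\VV)$ is, up to sign, the corresponding Leray component of the Betti class of $\xi$.

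\item[(N2)] $\nu_\xi$ defines an extension of $\QQ$ by $\VV(k)$ as admissible variations of mixed Hodge structure, and there is an exact sequence
$$
\Ext^1_{\rm MHS}(\QQ,H^0(B,\VV)(k))\to\Ext^1(\QQ,\VV(k))\to\Hom_{\rm MHS}(\QQ,H^1(B,\VV)(k))
$$
in which $\nu_\xi\mapsto[\xi]$. So $[\xi]$ is a Hodge class of type $(k,k)$, and it determines $\nu_\xi$ if $H^0(B,\VV)=0$.

\item[(N3)] Let $m=1$, let $D\subset B$ be a divisor, and let $\xi$ be defined only over $B\setminus D$. The value of $c_\xi$ on a small loop around $D$ at a smooth point $p$ is a vector $\Res_p\xi\in V_p$. If $\xi$ is the restriction of a precycle $\overline\xi$ on $\calX$, then for general $p$ this vector is, up to sign, the $\VV$-component of the class of the fiber of $\DIV(\overline\xi)$ over $p$.
\end{enumerate}

Fact (N3) is the compatibility of Betti cycle classes with localization. By the \emph{residue} of $\xi$ along $D$ we mean the collection of the vectors $\Res_p\xi$.

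Our first criterion is the form in which we need the principle recalled in the introduction.

\begin{Theorem}\label{curve}
Suppose that $B$ is a curve with smooth completion $\overline B$, that $\VV$ has unipotent local monodromy, and that $H^0(B,\VV)=0$. For $p\in\overline B\setminus B$, let $V_p$ be the limit mixed Hodge structure. If none of the spaces $\Gr^W_{2k-2}V_p$ contains a nonzero Hodge class, then $\nu_\xi=0$ for every $\xi\in\CH^k_\QQ(\calX,m)$.
\end{Theorem}

\begin{proof}
Let $u:B\to\overline B$ be the inclusion and let $N_p$ be the logarithm of the monodromy at $p$. By Zucker \cite{Zu} (see also \cite{Sa90}), there is an exact sequence of mixed Hodge structures
$$
0\to H^1(\overline B,u_*\VV)\to H^1(B,\VV)\to\bigoplus_p(\coker N_p)(-1),
$$
where $\coker N_p=V_p/N_pV_p$ and the first term is pure of weight $2k-m$.

The class $[\xi]$ is a Hodge class of type $(k,k)$ by (N2). Suppose that it has nonzero image at $p$. Then $\Gr^W_{2k-2}\coker N_p$ contains a nonzero Hodge class. This space is a quotient of the polarizable Hodge structure $\Gr^W_{2k-2}V_p$, so the class lifts, contrary to our hypothesis.

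Hence $[\xi]$ lies in $H^1(\overline B,u_*\VV)$. As $m\ge1$, this has weight less than $2k$, so $[\xi]=0$. Now (N2) gives $\nu_\xi=0$.
\end{proof}

The second criterion turns a count of residues into surjectivity.

\begin{Theorem}\label{span}
Let $m=1$, and suppose that $V_\CC$ is an irreducible representation of $\pi_1(B)$. Let $h=\dim V^{k-1,k-1}$ and let $D\subset B$ be a divisor. Suppose that $\xi_1,\dots,\xi_h\in\CH^k_\QQ(\calX_{B\setminus D},1)$ have linearly independent residues along $D$. Then, for $b$ in an analytically dense open subset of $B\setminus D$, the $\VV$-components of the classes $r_{k,1}(\xi_{i,b})$ form a basis of $V_b^{k-1,k-1}\cap V_{b,\RR}$.
\end{Theorem}

\begin{proof}
Let $\Omega$ be the universal cover of $B\setminus D$. For $z\in\Omega$, let $F(z)\subset V_\CC$ be the subspace $F^k$, and let $\nu_i(z)\in V_\CC/F(z)$ be the lift of $\nu_{\xi_i}$ from (N1). Up to a constant, the $i$-th real regulator is the class of $\nu_i(z)-\overline{\nu_i(z)}$ in the $h$-dimensional space $V_\CC/(F(z)+\overline{F(z)})$. So the regulators are dependent at $z$ exactly when $\Psi(z,z)=0$, where
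$$
\Psi(z,z')=\det F(z)\wedge\det\overline{F(z')}\wedge\bigwedge_{i=1}^h\big(\nu_i(z)-\overline{\nu_i(z')}\big).
$$
This is a section of a line bundle on $\Omega\times\Omega$, holomorphic in $z$ and antiholomorphic in $z'$. If the theorem is false, then $\Psi$ vanishes on a nonempty open subset of the diagonal, and hence identically.

Let $N$ be the kernel of the action of $\pi_1(B\setminus D)$ on $V$. For $\gamma\in N$ we have
$$
F(\gamma z)=F(z),\qquad \nu_i(\gamma z)=\nu_i(z)+c_{\xi_i}(\gamma).
$$
The map $c=(c_{\xi_1},\dots,c_{\xi_h}):N\to V^{\oplus h}$ is a homomorphism, and $c(g\gamma g^{-1})=g\,c(\gamma)$ for all $g\in\pi_1(B\setminus D)$. So the complex span of $c(N)$ is a subrepresentation of $V_\CC^{\oplus h}$.

If this subrepresentation were proper, Schur's lemma would give complex numbers $\mu_i$, not all zero, with $\sum\mu_ic_{\xi_i}=0$ on $N$. But $N$ contains all small loops around $D$, so the residues would be dependent over $\CC$, hence over $\QQ$. Thus the subgroup $c(N)$ spans $V_\CC^{\oplus h}$, and is therefore Zariski dense in it.

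Fix $z$. The equations $\Psi(\gamma z,z)=0$ for $\gamma\in N$ say that the polynomial map
$$
(v_1,\dots,v_h)\longmapsto\bigwedge_{i=1}^h\big(v_i+\nu_i(z)-\overline{\nu_i(z)}\big)\in\det\big(V_\CC/(F(z)+\overline{F(z)})\big)
$$
vanishes on $c(N)$. It then vanishes on all of $V_\CC^{\oplus h}$, which is absurd.
\end{proof}

\section{Products of Elliptic Curves}\label{secell}

To apply Theorem \ref{curve}, we have to know where Hodge classes can appear.

\begin{Lemma}\label{parity}
If $H^1(A_1)\otimes\dots\otimes H^1(A_q)$ contains a nonzero Hodge class, for elliptic curves $A_i$, then every isogeny class occurs an even number of times among $A_1,\dots,A_q$.
\end{Lemma}

\begin{proof}
The Hodge group of a product of pairwise non-isogenous elliptic curves is the product of the Hodge groups of the factors \cite{Im}. Each of these contains $-1$. The element $-1$ in the factor belonging to an isogeny class that occurs $e$ times acts on the tensor product by $(-1)^e$, and it fixes Hodge classes.
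\end{proof}

Let $x_1,\dots,x_n$ be the coordinates on $(\PP^1)^n$, viewed as $j$-invariants. Call a point \emph{paired} if its finite coordinates can be matched in pairs that correspond to isogenous curves. Let $\Sigma_m$ be the set of paired points having at least $m-1$ infinite coordinates.

The closure in $\PP^1\times\PP^1$ of the modular curve $\Phi_N(x,x')=0$ adds only the point $(\infty,\infty)$. So $\Sigma_m$ is a countable union of closed subvarieties $\Sigma_{m,\alpha}$. Each of them is given by setting at least $m-1$ coordinates equal to $\infty$, matching the others in pairs, and imposing one modular equation on each pair.

\begin{Proposition}\label{divisor}
Let $K\subset\CC$ be algebraically closed, and suppose that $E_1$ is odd and $j_1\notin K$. Let $P\subset(\PP^1)^n$ be the smallest closed subvariety defined over $K$ that contains $s=(j_1,\dots,j_n)$. Let $m\ge1$ and $2k=n+m+1$. If the component of $\cl_{k,m}$ in $H^1(E_1)\otimes\dots\otimes H^1(E_n)$ is nonzero, then some $P\cap\Sigma_{m,\alpha}$ has dimension at least $\dim P-1$.
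\end{Proposition}

\begin{proof}
The variety $P$ is irreducible of dimension $d_K\ge1$, and $x_1$ is not constant on it. Suppose that every $P\cap\Sigma_{m,\alpha}$ has dimension at most $d_K-2$; if $d_K=1$, this means that they are all empty. Given $\xi\in\CH^k_\QQ(X,m)$, we show that the component in question vanishes on $\xi$.

Since $E_1$ is odd, $s\notin\Sigma_m$. Embed $P$ in a projective space and cut it by $d_K-1$ very general hyperplanes through $s$. The hyperplanes through $s$ have no other base point. So the intersection is a curve that misses every $\Sigma_{m,\alpha}$ and meets $\{x_1=j_1\}$ in a finite set. Let $\Gamma$ be a component through $s$. Then $\Gamma$ is a complete curve, $\Gamma\cap\Sigma_m=\emptyset$, and $x_1$ is not constant on $\Gamma$.

Next we spread $\xi$ over a curve dominating $\Gamma$. The $E_i$, their $3$-torsion points and $\xi$ are defined over a finitely generated extension $L\subset\CC$ of $K$. So there is a smooth $K$-variety $M$ with function field $L$ that carries elliptic schemes $\calE_i$ with level $3$ structure and a higher Chow class on their fiber product. These restrict to $E_i$ and $\xi$ at the point $b_0\in M(\CC)$ given by $L\subset\CC$.

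The $j$-invariants define a dominant map $M\to P$, which is flat after shrinking $M$. By flatness, a component through $b_0$ of the preimage of $\Gamma$ in $M_\CC$ dominates $\Gamma$. It contains an irreducible curve through $b_0$ that dominates $\Gamma$. Let $B$ be the normalization of this curve, and let $b_0$ also denote a point of $B$ over $b_0$. Pull everything back to $B$, and let $\VV$ be the variation with fibers $V_b=\bigotimes_iH^1(\calE_{i,b})$. Because of the level structure, the $\calE_i$ are semistable on $\overline B$. We check the two remaining hypotheses of Theorem \ref{curve}.

Suppose that $H=H^0(B,\VV)\ne0$. By the theorem of the fixed part \cite[4.1.2]{De}, $H$ is a Hodge substructure of every $V_b$, and its Hodge structure does not depend on $b$. A polarization of $H$ then gives a nonzero Hodge class in $V_{b_0}\otimes V_b$. Since $E_1$ is odd, Lemma \ref{parity} shows that for every $b\in B$ some $\calE_{i,b}$ is isogenous to $E_1$. An isogeny class is countable, so some $x_i$ is constant on $\Gamma$, with $E_i$ isogenous to $E_1$. An equation $\Phi_N(x_1,x_i)=0$ then holds at $s$. It has rational coefficients, so it holds on $P$. This forces $x_1$ to be constant on $\Gamma$, a contradiction. Hence $H^0(B,\VV)=0$.

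Now let $p\in\overline B\setminus B$, let $x\in\Gamma$ be its image, and let $c$ be the number of infinite coordinates of $x$. The limit $V_p$ is the tensor product of the limits of the $H^1(\calE_{i,b})$. Each degenerating factor has graded pieces $\QQ$ and $\QQ(-1)$. So $\Gr^WV_p$ is a sum of copies of $H'(-e)$ with $0\le e\le c$, where $H'$ is the tensor product of the $H^1$ of the $n-c$ curves with finite $j$-invariant at $x$.

If $\Gr^W_{2k-2}V_p$ contained a nonzero Hodge class, then so would $H'$, and $x$ would be paired by Lemma \ref{parity}. We would also have $n-c+2e=2k-2=n+m-1$ for some $e\le c$, so that $c\ge m-1$. Thus $x$ would lie in $\Sigma_m$, which $\Gamma$ avoids.

Theorem \ref{curve} now applies and gives the vanishing at $b_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Call the index $i$ \emph{moving} if $j_i\notin K$. The other coordinates are finite and constant on $P$. Suppose that $P\cap\Sigma_{m,\alpha}\ne\emptyset$. The coordinates set equal to $\infty$ in the definition of $\Sigma_{m,\alpha}$ are moving, and there are at least $m-1$ of them. In each of the $b$ odd isogeny classes defined over $K$, at least one index is matched with a moving index, whose coordinate then takes finitely many values on $P\cap\Sigma_{m,\alpha}$.

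This leaves at most $(a-b-m+1)/2$ pairs of moving indices, and each contributes at most one to the dimension. By \eqref{ineq},
$$
\dim(P\cap\Sigma_{m,\alpha})\le\frac{a-b-m+1}{2}<d_K-1 .
$$
The theorem follows from Proposition \ref{divisor}.
\end{proof}

We return to the real regulator. For $|I|=2l$, let $R_I\subset H_I^{l,l}(\RR)$ be the projection to $H_I$ of the image of $r_{l+1,1}$ on $\prod_{i\in I}E_i$. The inclusion $H_I\cong H_I\otimes\eta_J\subset H^*(X)$ and the projection onto this summand are induced by algebraic correspondences. They are built from projections, zero sections and the idempotents $\frac12(1-[-1]_{E_i}^*)$. Regulators commute with correspondences, so
\begin{equation}\label{image}
r_{k,1}(\CH^k_\RR(X,1))=\bigoplus_{\substack{I\cap J=\emptyset\\ |I|+2|J|=2k-2}}R_I\otimes\eta_J .
\end{equation}
Terms with $|I|=2l$ occur exactly when $l\le\min(k-1,n-k+1)$. By Poincar\'e duality, $T_{2r+2}(H^{2n-2k+2}(X))^\perp$ is the sum of the terms of $H^{2k-2}(X)$ in \eqref{kunneth} with $|I|\le2r$.

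The terms with $|I|\le2$ are covered by \cite{CL05}.

\begin{Lemma}\label{small}
If $|I|=2l\le2$, then $R_I=H_I^{l,l}(\RR)$.
\end{Lemma}

\begin{proof}
For $I=\emptyset$, use constant functions. By \cite[Theorem 1.1(iii)]{CL05}, $r_{2,1}$ is surjective for all products of two elliptic curves outside a proper real analytic subset of their moduli space. Surjectivity is invariant under isogeny, and every isogeny class is dense in that space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d_I$ be the transcendence degree of $\QQ(j_i:i\in I)$. We first show that
\begin{equation}\label{zero}
|I|=2l\ \text{ and }\ d_I\ge l+2\quad\Longrightarrow\quad R_I=0 .
\end{equation}
Apply Theorem \ref{general} to the curves $E_i$ with $i\in I$, taking $K=\overline\QQ$ and $m=1$. If none of those with transcendental $j$-invariant were odd, we would have $d_I\le l$. Also $2d_I+b+1\ge2l+5>a+3$. This proves \eqref{zero}.

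For (1), let $|I|=2l\ge2r+2$. Then
$$
d_I\ge d-(n-2l)\ge2l-r+1\ge l+2,
$$
so $R_I=0$, and \eqref{trivial} follows from \eqref{image}. Part (2) is the case $r=1$ of (1) combined with Lemma \ref{small}.

For (3), choose $I$ with $|I|=d_I=4$. Then $R_I=0$ by \eqref{zero}, whereas $H_I^{2,2}(\RR)$ has dimension $6$. This $I$ occurs in \eqref{image} whenever $3\le k\le n-1$. For all other $k$, only terms with $|I|\le2$ occur, and Lemma \ref{small} gives surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Take $E_{2i-1}=E_{2i}$ for $1\le i\le r$, and let the $n-r$ distinct $j$-invariants be algebraically independent. By Lemma \ref{small}, some class in $\CH^2(E_{2r+1}\times E_{2r+2},1)$ has nonzero real regulator in $H^1\otimes H^1$. Its exterior product with the $r$ diagonals of the $E_{2i-1}\times E_{2i}$ shows that $R_I\ne0$ for $I=\{1,\dots,2r+2\}$. This $I$ occurs in \eqref{image} because $r+2\le k\le n-r$.
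\end{proof}

\section{Products of Genus Two Curves}\label{secgenus}

It remains to prove Theorem \ref{sharp}(2). Put $t_i=\lambda_i/(\lambda_i-1)$, so that
$$
S=\{t\in(\CC\setminus\{0,1\})^4:\ t_1t_2t_3t_4=1\}.
$$
Let $\VV$ be the variation with fibers $\bigotimes_{i=1}^4H^1(E(\lambda_i))$. We keep this notation for its pullback to a cover of $S$.

\begin{Proposition}\label{six}
There exist a connected finite \'etale cover $B\to S$, a divisor $D\subset B$ and six classes in $\CH^3_\QQ(\calX_{B\setminus D},1)$ whose residues along $D$ in $\VV$ are linearly independent. Here $\calX\to B$ is the family of products $E(\lambda_1)\times\dots\times E(\lambda_4)$.
\end{Proposition}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
The family $E(\lambda)$ has $j=27(9-8\lambda)^3/(\lambda^3(1-\lambda))$. It is not isotrivial, so its monodromy is Zariski dense in $\mathrm{SL}_2$. Each map $(\lambda_i,\lambda_j):B\to(\CC\setminus\{0,1\})^2$ with $i\ne j$ is dominant, so the image of $\pi_1(B)$ under it has finite index. Hence the algebraic monodromy group of the four families, a subgroup of $\mathrm{SL}_2^4$, maps onto every pair of factors. By the lemma of Goursat and Ribet \cite{Ri}, it is all of $\mathrm{SL}_2^4$. So $V_\CC$ is irreducible.

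Since $\dim V^{2,2}=6$, Theorem \ref{span} and Proposition \ref{six} give $R_I=H_I^{2,2}(\RR)$ for $I=\{1,2,3,4\}$ on a dense open subset of $S$. All other terms of \eqref{image} have $|I|\le2$ and are covered by Lemma \ref{small}. So $r_{k,1}$ is surjective there for all $k$.

By Baire's theorem, this open set contains points that lie on no proper subvariety of $S$ defined over $\overline\QQ$. At such a point any three of the $t_i$, and hence of the $j_i$, are algebraically independent.
\end{proof}

The six cycles are easier to write down on a product of double covers of the $E(\lambda_i)$. For $t\ne0,1$, let $C_t$ be the smooth projective model of
\begin{equation}\label{Ct}
xy=t,\qquad(1-t)\,w^3=(1-x)(1-y).
\end{equation}
These curves realize a hypergeometric local system as the multiplicative convolution of two local systems of rank one, in the sense of Katz \cite{Ka}. This description suggested the construction below but is not needed for it.

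With $\lambda=t/(t-1)$ and $v=(x-y)/(1-t)$, equation \eqref{Ct} becomes
$$
v^2=(w^3-1)^2+4\lambda w^3 .
$$
So the $C_t$ form a smooth family of curves of genus two. Let $\zeta=e^{2\pi i/3}$. The family has automorphisms
$$
\rho(w,v)=(\zeta w,v),\qquad\iota(w,v)=(1/w,-v/w^3),
$$
with $\iota^2=1$ and $\iota\rho\iota=\rho^{-1}$. The quotient by $\rho$ is the $x$-line, and the fixed points of $\rho$ lie over $x=0,1,t,\infty$. The $\iota$-invariant functions $\alpha=\lambda w/(w-1)^2$ and $\beta=\lambda v/(w-1)^3$ satisfy
$$
\beta^2=4\alpha^3+(3\alpha+\lambda)^2 .
$$
This is the equation of $E(\lambda)$ after completing the square, so we obtain the quotient map $\pi:C_t\to C_t/\iota=E(\lambda)$. Finally,
$$
\theta:C_t\to C_{1/t},\qquad\theta(x,y,w)=(1/x,1/y,-w),
$$
is an isomorphism commuting with $\rho$.

Let $\phi_p=\pi_*\theta_*\rho_*^p\pi^*$. It maps $H^1(C_t/\iota)$ to $H^1(C_{1/t}/\iota)$.

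\begin{Lemma}\label{iso}
For $\epsilon=1,2$, the map $\sum_{p=0}^2\zeta^{-\epsilon p}\phi_p$ is an isomorphism over $\CC$.
\end{Lemma}

\begin{proof}
As $C_t/\rho$ is rational, $H^1(C_t,\CC)=H_1\oplus H_2$, where $\rho_*$ acts on $H_\epsilon$ by $\zeta^\epsilon$. The involution $\iota$ exchanges $H_1$ and $H_2$. So the image of $\pi^*$ is $\{u+\iota u:u\in H_\epsilon\}$, and $\sum_p\zeta^{-\epsilon p}\rho_*^p$ sends $u+\iota u$ to $3u$. The isomorphism $\theta_*$ respects the eigenspaces. Finally, $\pi_*$ is injective on $H_\epsilon$, because $\pi^*\pi_*u=u+\iota u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{six}]
To the partition $12|34$ of the indices we attach a cube root $\kappa$ defined by
$$
\kappa^3=\frac{(1-t_1)(1-t_2)}{(1-t_3^{-1})(1-t_4^{-1})}.
$$
Permuting the indices, we do the same for $13|24$ and $14|23$. Let $B\to S$ be the \'etale cover obtained by adjoining these three cube roots. Along the four divisors $t_i=1$ of the torus $\prod t_i=1$, the three radicands have orders
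$$
(1,1,-1,-1),\qquad(1,-1,1,-1),\qquad(1,-1,-1,1).
$$
These vectors are independent modulo $3$. So $B$ is connected, with Galois group $G=\mu_3^3$. Let $D\subset B$ be the union of the divisors $t_1t_i=1$ for $i=2,3,4$. We construct a cycle for the partition $12|34$.

Let $\calY\to B$ be the family of products $C_{t_1}\times\dots\times C_{t_4}$, with coordinates $(x_i,y_i,w_i)$. Let $\calY^\circ$ be the open subset where none of the four points is fixed by $\rho$. It is \'etale over the torus $\prod x_iy_i=1$. For $x=(x_1,\dots,x_4)$, put
$$
g(x)=\frac{(1-x_1)(1-x_2)}{(1-x_3^{-1})(1-x_4^{-1})},\qquad z=\kappa\,\frac{w_1w_2}{w_3w_4}.
$$
By \eqref{Ct}, we have $(1-x_i^{-1})(1-y_i^{-1})=-(1-t_i^{-1})w_i^3$. Hence
\begin{equation}\label{zcube}
z^3=g(x)\,g(y)\qquad\text{on }\calY^\circ .
\end{equation}
When $x_1x_2x_3x_4=1$, a direct computation gives
\begin{equation}\label{factor}
g(x)-1=\frac{(1-x_1x_3)(1-x_2x_3)}{x_3(1-x_3^{-1})(1-x_4^{-1})}.
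\end{equation}
So on this torus $g-1$ vanishes simply along the two subtori
$$
A=\{x_1x_3=x_2x_4=1\},\qquad A'=\{x_1x_4=x_2x_3=1\}.
$$

Consider the smooth codimension two subvarieties
$$
Z_1=\{y\in A\},\qquad Z_2=\{x\in A'\}
$$
of $\calY^\circ$. For $Q,Q'\in\{A,A'\}$, let $W(Q,Q')=\{x\in Q,\ y\in Q',\ z=1\}$. By \eqref{zcube}, on $Z_1$ we have $\prod x_i=1$ and $z^3=g(x)$, while on $Z_2$ we have $\prod y_i=1$ and $z^3=g(y)$. The function $z^2+z+1$ is invertible along $z=1$. So \eqref{factor} gives
$$
\begin{aligned}
\DIV(z-1,Z_1)&=W(A,A)+W(A',A),\\
\DIV(z-1,Z_2)&=W(A',A)+W(A',A').
\end{aligned}
$$
Therefore the precycle $\xi^\circ=(z-1,Z_1)-(z-1,Z_2)$ has divisor
$$
W(A,A)-W(A',A').
$$
The first term lies over $t_1t_3=1$ and the second over $t_1t_4=1$.

Let $\overline\xi$ be the closure of $\xi^\circ$ in $\calY$. Its divisor may have further components in $\calY\setminus\calY^\circ$. Let $\rho_i$ be $\rho$ acting on the $i$-th factor, and put
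$$
e=\prod_{i=1}^4\Big(1-\frac{1+\rho_i+\rho_i^2}{3}\Big).
$$
Every irreducible subvariety of $\calY\setminus\calY^\circ$ is fixed pointwise by some $\rho_i$, and so is killed by $e$ as a cycle. Let $\Pi:\calY\to\calX$ be the product of the four maps $\pi$. Then $\xi=\Pi_*e\,\overline\xi$ is a precycle on $\calX$ with
$$
\DIV(\xi)=\Pi_*e\big(\overline{W(A,A)}-\overline{W(A',A')}\big).
$$
Thus $\xi$ defines a class in $\CH^3_\QQ(\calX_{B\setminus D},1)$.

We compute its residue over a general point $t$ of the divisor $t_1t_3=1$. There $t_2t_4=1$ and $\kappa^3=1$. On $W(A,A)$ we have $w_3=-\zeta^pw_1$ and $w_4=-\zeta^qw_2$ for some $p$ and $q$, and the condition $z=1$ reads $\zeta^{p+q}=\kappa$. So the fiber of $\overline{W(A,A)}$ over $(t,\kappa)$ is
$$
\sum_{\zeta^{p+q}=\kappa}\Gamma_{\theta\rho^p}\times\Gamma_{\theta\rho^q}\ \subset\ (C_{t_1}\times C_{t_3})\times(C_{t_2}\times C_{t_4}),
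$$
where $\Gamma$ denotes a graph. On the cohomology of a fiber, $e$ is the projection onto $\bigotimes_iH^1(C_{t_i})$. Identify the maps $\phi_p$ with tensors by Poincar\'e duality. Then (N3) gives, up to a sign independent of $\kappa$,
$$
\Res_{(t,\kappa)}\xi=\sum_{\zeta^{p+q}=\kappa}\phi_p(t_1)\otimes\phi_q(t_2).
$$
For $\epsilon=1,2$, Lemma \ref{iso} now shows that
\begin{equation}\label{nonzero}
\sum_{\kappa\in\mu_3}\kappa^{-\epsilon}\Res_{(t,\kappa)}\xi
=\Big(\sum_p\zeta^{-\epsilon p}\phi_p(t_1)\Big)\otimes\Big(\sum_q\zeta^{-\epsilon q}\phi_q(t_2)\Big)\ne0 .
\end{equation}

The family $\calX$ is pulled back from $S$, so $G$ acts on it through the base. Let $\mathscr R$ be the $\QQ$-vector space of residues along $D$ of all classes in $\CH^3_\QQ(\calX_{B\setminus D},1)$. It is a representation of $G$. The cycle $\xi$ involves only the first cube root, so it is invariant under the second and third factors of $G$. By \eqref{nonzero}, $\mathscr R\otimes\CC$ contains both nontrivial characters of $G$ that factor through the first $\mu_3$.

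The same construction for $13|24$ and $14|23$ gives the nontrivial characters that factor through the second and the third $\mu_3$. These six characters are distinct. Hence $\dim_\QQ\mathscr R\ge6$, as required.
\end{proof}

\end{document}
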